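\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{GMP}{Generalized Maximum Principle}
\newtheorem*{Main}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Minimal hypersurfaces with zero Gauss-Kronecker curvature]{A short proof of the classification of complete minimal hypersurfaces in $\mathbb{H}^{4}$ with zero Gauss-Kronecker curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hasanis, Savas-Halilaj and Vlachos classified the complete minimal hypersurfaces of $\mathbb{H}^{4}$ that have zero Gauss-Kronecker curvature, no totally geodesic points and a lower bound on the scalar curvature. We give a short proof of their theorem, whose main step is reduced to the Cauchy-Schwarz inequality and one application of the Omori-Yau maximum principle.
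\end{abstract}

\maketitle

\section{Introduction}

The Gauss parametrization of Dajczer and Gromoll \cite{DG} gives a local description of the minimal hypersurfaces with constant nullity in space forms. In dimension three much is also known globally. Compact minimal hypersurfaces of $\mathbb{S}^{4}$ with zero Gauss-Kronecker curvature were determined by Almeida and Brito \cite{AB} and by Ramanathan \cite{R}. Hasanis, Savas-Halilaj and Vlachos treated complete ones in $\mathbb{R}^{4}$, $\mathbb{S}^{4}$ and $\mathbb{H}^{4}$ in \cite{H1}, \cite{H2} and \cite{HSV}, respectively. In the hyperbolic case they showed that, if the second fundamental form has no zeros and the scalar curvature has a lower bound, then the hypersurface is the suspension of a minimal surface in an equidistant hypersurface. Dajczer, Kasioumis, Savas-Halilaj and Vlachos \cite{DKSV} later allowed higher codimension and totally geodesic points.

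Our purpose is to give a simpler proof of the theorem of \cite{HSV}. The hypersurface is foliated by geodesics, whose twist and contraction are measured by two harmonic functions $u$ and $v$, and the difficulty is to show that $u=0$. The two proofs known to us, those of \cite{HSV} and \cite{DKSV}, do this in the same way. They first obtain $u^{2}+v^{2}\leq 1$ from the inequality
\begin{equation}\label{old}
\Delta (u^{2}+v^{2}-1)\geq 2(u^{2}+v^{2}-1)^{2}.
\end{equation}
They then construct a global cross-section of the foliation and an auxiliary function $\psi$, compute $\nabla\psi$ and $\Delta\psi$, control these by Yau's gradient estimate, and apply the maximum principle again, to $u^{2}+(v+\psi )^{2}$, with two cases to consider.

We show that this whole second stage can be dropped. The computation leading to \eqref{old} discards a term $8u^{2}$. If that term is kept, one finds that for \emph{every} real number $c$
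\begin{equation*}
\varphi _{c}=u^{2}+v^{2}-1+2cu\qquad \text{satisfies}\qquad \Delta \varphi _{c}\geq \frac{2}{1+c^{2}}\,\varphi _{c}^{2}.
\end{equation*}
Hence $\varphi _{c}\leq 0$ for all $c$, and this forces $u=0$. Once $u=0$, an explicit constant vector gives the suspension. We need neither the theory of stationary surfaces in the de Sitter space nor a passage to a double cover.

The family $\varphi_{c}$ is the new ingredient. The local identities for $u$, $v$ and the case $c=0$ come from \cite{HSV}, the derivation of the first order identities from the splitting tensor follows \cite{DKSV}, and the final integration is an explicit form of a standard argument (cf.\ \cite[Section 2]{DKSV}). All of these are proved below. Beyond basic Riemannian geometry, the only result we quote is the maximum principle of Omori and Yau.

Section 2 contains the definitions needed to state the theorem, Section 3 the local identities, and Section 4 the theorem and its proof. A closing remark shows that the same argument classifies the properly immersed examples, with no curvature bound.

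\section{The polar map and suspensions}

Manifolds are assumed to be connected. In the Lorentzian space $\mathbb{R}_{1}^{5}$, with inner product $\langle x,y\rangle =-x_{0}y_{0}+x_{1}y_{1}+\dots +x_{4}y_{4}$, we consider the hyperbolic space and the de Sitter space
\begin{equation*}
\mathbb{H}^{4}=\{y:\langle y,y\rangle =-1,\ y_{0}>0\},\qquad \mathbb{S}_{1}^{4}=\{y:\langle y,y\rangle =1\}.
\end{equation*}
Tangent vectors of an immersed manifold are identified with their images in $\mathbb{R}_{1}^{5}$. A unit spacelike vector $w$ and a real number $s$ determine the \textit{equidistant hypersurface}
\begin{equation}\label{Q}
Q^{3}=\{y\in \mathbb{H}^{4}:\langle y,w\rangle =\sinh s\},\quad \text{with unit normal}\quad \eta (y)=\frac{w+\sinh s\;y}{\cosh s}.
\end{equation}
It is umbilical, and it is totally geodesic when $s=0$.

For a spacelike immersion $g:M^{2}\rightarrow \mathbb{S}_{1}^{4}$, let $\mathcal{N}^{1}(g)$ be the bundle of pairs $(x,y)$ such that $y\in \mathbb{H}^{4}$ is orthogonal to $g(x)$ and to $dg(T_{x}M^{2})$. The \textit{polar map} of $g$ is $\Psi _{g}:\mathcal{N}^{1}(g)\rightarrow \mathbb{H}^{4}$, $\Psi _{g}(x,y)=y$. When $\Psi_{g}$ is an immersion, $\mathcal{N}^{1}(g)$ carries the induced metric.

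Let $h:M^{2}\rightarrow Q^{3}$ be an oriented minimal surface without totally geodesic points in an umbilical hypersurface with unit normal $\eta$. The unit normal of $h$ in $Q^{3}$ is a map $\widehat{h}:M^{2}\rightarrow \mathbb{S}_{1}^{4}$, the \textit{associate} of $h$. Since $Q^{3}$ is umbilical, $d\widehat{h}=-dh\circ B$, where $B$ is the shape operator of $h$. As $B$ is invertible, $\widehat{h}$ is a spacelike immersion with the same tangent planes as $h$. Its normal plane in $\mathbb{S}_{1}^{4}$ is therefore spanned by $h$ and $\eta \circ h$. It follows that
\begin{equation}\label{Theta}
\Theta :M^{2}\times \mathbb{R}\rightarrow \mathcal{N}^{1}(\widehat{h}),\qquad \Theta (x,r)=\bigl(x,\ \cosh r\;h(x)+\sinh r\;\eta (h(x))\bigr),
\end{equation}
is a diffeomorphism. The map $\Psi _{\widehat{h}}\circ \Theta $ is the \textit{suspension} of $h$.

\section{Local identities for the nullity foliation}

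Let $M^{3}$ be oriented and let $f:M^{3}\rightarrow \mathbb{H}^{4}$ be a minimal isometric immersion with zero Gauss-Kronecker curvature and no totally geodesic points. Let $\xi $ be its unit normal and $A$ its shape operator. The eigenvalues of $A$ are $\lambda ,0,-\lambda $ with $\lambda >0$, so $\ker A$ is a smooth line field. Choose a local unit section $e$ of $\ker A$. We write $P$ for the orthogonal projection onto $e^{\perp }$ and put $JX=e\times X$, where $\times $ is the cross product of $M^{3}$.

\begin{lemma}\label{local}
There are smooth functions $u$ and $v$ such that
\begin{gather}
\nabla _{X}e=-vPX-uJX,\qquad e(\lambda )=v\lambda , \label{a}\\
e(v)=v^{2}-u^{2}-1,\qquad e(u)=2uv, \label{b}\\
\nabla v=e(v)\,e-e\times \nabla u,\qquad \nabla u=e(u)\,e+e\times \nabla v. \label{c}
\end{gather}
Both $u$ and $v$ are harmonic.
\end{lemma}

\begin{proof}
Put $CX=-\nabla _{X}e\in e^{\perp }$. The Codazzi equation and $Ae=0$ give
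\begin{equation*}
(\nabla _{e}A)X=(\nabla _{X}A)e=ACX.
\end{equation*}
Thus $AC$ is symmetric and trace-free. Its image lies in $e^{\perp }$, so by symmetry $ACe=0$, whence $Ce=0$. In an orthonormal basis of $e^{\perp }$ in which $A=\operatorname{diag}(\lambda ,-\lambda )$, the two conditions on $AC$ read $C_{12}=-C_{21}$ and $C_{11}=C_{22}$. Hence $C=vP+uJ$. Moreover $e(\lambda ^{2})=\tr(A\nabla _{e}A)=\tr(A^{2}C)=2v\lambda ^{2}$, and \eqref{a} is proved.

By the Gauss equation and $Ae=0$,
\begin{equation}\label{gauss}
(\nabla _{X}C)Y-(\nabla _{Y}C)X=-R(X,Y)e=\langle Y,e\rangle X-\langle X,e\rangle Y.
\end{equation}
Let $Y\perp e$. Then $(\nabla _{X}P)Y=\langle CX,Y\rangle e$ and $(\nabla _{X}J)Y=-(CX)\times Y$ are multiples of $e$. Therefore
\begin{equation*}
P(\nabla _{X}C)Y=X(v)Y+X(u)JY,\qquad \text{while}\qquad (\nabla _{Y}C)e=C^{2}Y.
\end{equation*}
Apply $P$ to \eqref{gauss}. Taking $X=e$ we get $e(v)Y+e(u)JY=C^{2}Y-Y$, which is \eqref{b}. Taking a unit vector $X\perp e$ and $Y=JX$ we get $Y(u)=X(v)$ and $Y(v)=-X(u)$, which is \eqref{c}.

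Finally, \eqref{a} gives $\dv e=-2v$ and $\curl e=\sum_{j}E_{j}\times \nabla _{E_{j}}e=-2ue$, where $\{E_{j}\}$ is an orthonormal frame. Hence $\dv(e\times \nabla \phi )=\langle \curl e,\nabla \phi \rangle =-2u\,e(\phi )$ for any function $\phi $. The divergence of \eqref{c} is then
\begin{equation*}
\Delta v=e(e(v))-2v\,e(v)+2u\,e(u),\qquad \Delta u=e(e(u))-2v\,e(u)-2u\,e(v).
\end{equation*}
Differentiating \eqref{b} along $e$ shows that both right-hand sides vanish.
\end{proof}

Replacing $e$ by $-e$ changes the signs of $C$ and $J$, and so replaces $(u,v)$ by $(u,-v)$. Consequently \textit{$u$ and $v^{2}$ are smooth functions on all of $M^{3}$}.

\section{Complete hypersurfaces}

We now prove the theorem of \cite{HSV}. Our argument shows in addition that $T$ is a global isometry.

\begin{Main}
Let $f:M^{3}\rightarrow \mathbb{H}^{4}$ be a minimal isometric immersion of a complete oriented Riemannian manifold. Suppose that the Gauss-Kronecker curvature of $f$ vanishes identically, that its second fundamental form vanishes at no point, and that the scalar curvature of $M^{3}$ has a lower bound. Then $f=\Psi _{\widehat{h}}\circ T$, where $h:M^{2}\rightarrow Q^{3}$ is a complete oriented minimal surface without totally geodesic points in an equidistant hypersurface $Q^{3}$ of $\mathbb{H}^{4}$, and $T:M^{3}\rightarrow \mathcal{N}^{1}(\widehat{h})$ is an isometry.
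\end{Main}

The result of Omori \cite{O} and Yau \cite{Y} that we need is the following.

\begin{GMP}
On a complete Riemannian manifold with a lower Ricci curvature bound, every $C^{2}$-function $F$ with $\sup F<\infty $ admits a sequence of points $x_{n}$ with
\begin{equation*}
F(x_{n})\rightarrow \sup F,\qquad |\nabla F|(x_{n})\leq 1/n,\qquad \Delta F(x_{n})\leq 1/n.
\end{equation*}
\end{GMP}

The next lemma is the main step. The passage from \eqref{key} to $\varphi\leq 0$ in its proof is the familiar argument of Cheng and Yau \cite{CY}, also used in \cite{HSV}.

\begin{lemma}\label{twist}
Let $f$ be as in Section 3, and assume that the conclusion of the Generalized Maximum Principle holds on $M^{3}$. Then $u\equiv 0$ and $v^{2}\leq 1$.
\end{lemma}

\begin{proof}
Fix $c\in \mathbb{R}$ and let $\varphi =u^{2}+v^{2}-1+2cu$, a smooth function on $M^{3}$. By the harmonicity of $u$ and $v$, equations \eqref{b} and the Cauchy-Schwarz inequality,
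\begin{equation}\label{key}
\begin{aligned}
\tfrac{1}{2}\Delta \varphi =|\nabla u|^{2}+|\nabla v|^{2}&\geq (2uv)^{2}+(v^{2}-u^{2}-1)^{2}\\
&=(u^{2}+v^{2}-1)^{2}+(2u)^{2}\geq \frac{\varphi ^{2}}{1+c^{2}}.
\end{aligned}
\end{equation}
Put $b=2+c^{2}$. Then $\varphi +b=(u+c)^{2}+v^{2}+1\geq 1$, so $F=-(\varphi +b)^{-1/2}$ takes values in $[-1,0)$. The chain rule and \eqref{key} give
\begin{equation*}
|F|\,\Delta F+3|\nabla F|^{2}=\frac{\Delta \varphi }{2(\varphi +b)^{2}}\geq \frac{1}{1+c^{2}}\Bigl(\frac{\varphi }{\varphi +b}\Bigr)^{2}.
\end{equation*}
At the points $x_{n}$ provided by the maximum principle for $F$, the left-hand side is at most $1/n+3/n^{2}$. Hence $\varphi/(\varphi+b)\rightarrow 0$ along this sequence, that is, $\varphi (x_{n})\rightarrow 0$. Thus $\sup F=-b^{-1/2}$, which means that $\varphi \leq 0$ everywhere.

We have shown that, at each point, $u^{2}+v^{2}-1+2cu\leq 0$ for all real $c$. This is possible only if $u=0$ and $v^{2}\leq 1$.
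\end{proof}

\begin{proof}[Proof of the Theorem]
The scalar curvature equals $-6-2\lambda ^{2}$, so $\lambda $ is bounded. The Ricci curvature is at least $-2-\lambda ^{2}$, so Lemma \ref{twist} applies. With $u=0$, Lemma \ref{local} becomes
\begin{equation}\label{red}
\nabla _{X}e=-vPX,\qquad \nabla v=(v^{2}-1)e,\qquad e(\lambda )=v\lambda .
\end{equation}
The leaves of $\ker A$ are geodesics, and they are complete because $M^{3}$ is. If $v=\pm 1$ at some point, then $v$ is constant on the leaf through that point, since $v^{\prime }=v^{2}-1$ there. Then $\lambda ^{\prime }=\pm \lambda $ on this leaf, and $\lambda $ is unbounded. Hence $v^{2}<1$ everywhere.

\smallskip
\textbf{Step 1.} \textit{A constant vector.} Write $v=-\tanh t$. By \eqref{red} we have $\nabla t=e$. Regarding $e$ as a map into $\mathbb{R}_{1}^{5}$, we obtain from \eqref{red} and the Gauss formula that
\begin{equation}\label{de}
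de(X)=-vPX+\langle X,e\rangle f.
\end{equation}
The unit spacelike vector
\begin{equation*}
w=\cosh t\;e-\sinh t\;f
\end{equation*}
is locally constant. Indeed, $dw(X)=(\cosh t\tanh t-\sinh t)X=0$ for $X\perp e$, and $dw(e)=0$ because $dt(e)=1$, $df(e)=e$ and $de(e)=f$.

Reversing $e$ reverses $t$ and $w$. So the pair $\{w,-w\}$ is defined on all of $M^{3}$, and it is constant by connectedness. Fix one of its two members and call it $w$. This fixes the sign of $e$ at every point, so that $e$ and $t$ are now globally defined and smooth, with
\begin{equation}\label{w}
\langle f,w\rangle =\sinh t,\qquad e=\frac{w+\sinh t\;f}{\cosh t}.
\end{equation}

\smallskip
\textbf{Step 2.} \textit{The suspension.} Fix any $s\in \mathbb{R}$ and let $M^{2}=t^{-1}(s)$. The unit vector field $e=\nabla t$ is complete and $e(t)=1$, so its flow gives a diffeomorphism $\rho :M^{2}\times \mathbb{R}\rightarrow M^{3}$. In particular $M^{2}$ is a connected orientable surface with tangent planes $e^{\perp }$. It is closed in $M^{3}$, and hence complete.

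By \eqref{w}, the restriction $h=f|_{M^{2}}$ takes values in the equidistant hypersurface \eqref{Q}, and $\eta \circ h=e$. Therefore $\xi |_{M^{2}}$ is a unit normal of $h$ in $Q^{3}$, and we orient $M^{2}$ accordingly. Since $d\xi =-A$, the principal curvatures of $h$ are $\pm \lambda $. Thus $h$ is minimal and has no totally geodesic points.

Along the flow lines of $e$ we have $f^{\prime }=e$ and $e^{\prime }=f$. With $\Theta$ as in \eqref{Theta}, this gives
\begin{equation*}
f(\rho (x,r))=\cosh r\;h(x)+\sinh r\;\eta (h(x))=\Psi _{\widehat{h}}(\Theta (x,r)).
\end{equation*}
So the diffeomorphism $T=\Theta \circ \rho ^{-1}$ satisfies $f=\Psi _{\widehat{h}}\circ T$. It is an isometry, because the two metrics are induced by $f$ and $\Psi _{\widehat{h}}$.
\end{proof}

\begin{remark}
It is asked at the end of \cite{HSV} whether the curvature bound can be removed. We do not settle this in general, but our proof uses no gradient estimate and so gives a partial answer. \textit{If the curvature bound in the Theorem is replaced by the assumption that $f$ is proper, the conclusion holds with $Q^{3}$ an equidistant hypersurface or a horosphere.}

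The maximum principle is known to hold in this situation (cf.\ \cite{AMR}). Indeed, $\Delta f=3f$, so the proper function $\gamma =\log f_{0}\geq 0$ satisfies $|\nabla \gamma |\leq 1$ and $\Delta \gamma \leq 3$, and one can take for $x_{n}$ a maximum point of $F-\gamma /(3n)$. Hence Lemma \ref{twist} and \eqref{red} remain valid. Since $|\nabla (1-v^{2})|\leq 2(1-v^{2})$, the function $1-v^{2}$ vanishes either nowhere or everywhere. In the first case Steps 1 and 2 apply unchanged. In the second, choose $e$ globally so that $v=-1$. Then \eqref{de} gives $d(f-e)(X)=-\langle X,e\rangle (f-e)$. Therefore $f-e=\exp (-t)\,w$ for a constant null vector $w$ and a function $t$ with $\nabla t=e$. The level set $t^{-1}(0)$ is mapped into the horosphere $\langle y,w\rangle =-1$, whose unit normal $\eta (y)=y-w$ agrees with $e$ along it, and we conclude as in Step 2.
\end{remark}

\begin{thebibliography}{99}

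\bibitem{AMR} L. J. Al\'{\i}as, P. Mastrolia and M. Rigoli, \textit{Maximum principles and geometric applications}, Springer Monographs in Mathematics, Springer, 2016.

\bibitem{AB} S. C. de Almeida and F. G. B. Brito, \textit{Minimal hypersurfaces of $S^{4}$ with constant Gauss-Kronecker curvature}, Math. Z. \textbf{195} (1987), 99--107.

\bibitem{CY} S. Y. Cheng and S. T. Yau, \textit{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. \textbf{28} (1975), 333--354.

\bibitem{DG} M. Dajczer and D. Gromoll, \textit{Gauss parametrizations and rigidity aspects of submanifolds}, J. Differential Geom. \textbf{22} (1985), 1--12.

\bibitem{DKSV} M. Dajczer, Th. Kasioumis, A. Savas-Halilaj and Th. Vlachos, \textit{Complete minimal submanifolds with nullity in the hyperbolic space}, J. Geom. Anal. \textbf{29} (2019), 413--427; arXiv:1711.11516.

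\bibitem{H1} T. Hasanis, A. Savas-Halilaj and T. Vlachos, \textit{Minimal hypersurfaces with zero Gauss-Kronecker curvature}, Illinois J. Math. \textbf{49} (2005), 523--529.

\bibitem{H2} T. Hasanis, A. Savas-Halilaj and T. Vlachos, \textit{Complete minimal hypersurfaces of $S^{4}$ with zero Gauss-Kronecker curvature}, Math. Proc. Cambridge Philos. Soc. \textbf{142} (2007), 125--132; arXiv:math/0412071.

\bibitem{HSV} T. Hasanis, A. Savas-Halilaj and T. Vlachos, \textit{Complete minimal hypersurfaces in the hyperbolic space $\mathbb{H}^{4}$ with vanishing Gauss-Kronecker curvature}, Trans. Amer. Math. Soc. \textbf{359} (2007), 2799--2818; arXiv:math/0504011.

\bibitem{O} H. Omori, \textit{Isometric immersions of Riemannian manifolds}, J. Math. Soc. Japan \textbf{19} (1967), 205--214.

\bibitem{R} J. Ramanathan, \textit{Minimal hypersurfaces in $S^{4}$ with vanishing Gauss-Kronecker curvature}, Math. Z. \textbf{205} (1990), 645--658.

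\bibitem{Y} S. T. Yau, \textit{Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{28} (1975), 201--228.

\end{thebibliography}

\end{document}
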